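\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\def\R{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\NS}{\mathcal{N}}

\title{The Frequency Band of Neural Activation under Temporal Interference Stimulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Temporal Interference Stimulation (TIS) drives a neuron with two fast currents whose frequencies differ by a beat frequency $\eta$. For the excitable FitzHugh--Nagumo neuron with small recovery rate $\eps$, we determine which amplitudes and beat frequencies produce persistent firing in the whole range $\eta\gg\eps$, up to the transition boundaries. There is a sharp and explicit amplitude threshold. Above it, almost every solution fires forever on a band of beat frequencies that starts at order $\eps$ and extends to $(L_*+o(1))/\log(1/\eps)$, where $L_*$ is an explicit canard integral. Beyond that frequency, the sign of one scalar function decides the outcome, and for standard parameters every solution falls silent. The conclusions are global in time and in the initial condition. They hold for the carrier-averaged model and, for fast enough carriers, for the original two-frequency system.
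\end{abstract}

\vspace{0.2cm} {\bf AMS subject classifications:} 37N25, 34E17, 92C20.

\section{Introduction}

In Temporal Interference Stimulation (TIS), two pairs of electrodes apply kilohertz currents at nearby frequencies $\omega_1$ and $\omega_2$. Where the two fields overlap, their sum is modulated at the beat frequency $\eta=\omega_2-\omega_1$, and this modulation can make neurons fire far from the electrodes \cite{Grossman}. To use the method, one must know which amplitudes and which beat frequencies lead to sustained firing. Simulations indicate that some beat frequencies are much more effective than others, and relate them to the time constants of the ionic channels \cite{Cao,Mirzakhalili,Plovie}.

Paduro, Chaillet and Sigalotti \cite{PCS} asked for a rigorous answer for the FitzHugh--Nagumo (FHN) neuron, using the carrier-averaged model of \cite{Cerpa}. Let $\eps\ll1$ be the recovery rate. They found a condition on the amplitudes that rules out tonic spiking for every envelope, and showed that it is sharp for slow square waves. For the sinusoidal envelope of TIS, they studied the scaling $\eta=\kappa\eps$. They proved a sufficient condition for silence, which holds for small $\kappa$, and conjectured tonic spiking under an escaping condition. Both conditions concern a single beat, and neither applies for large $\kappa$ when the amplitudes pass their test. They also observed that, at fixed $\eps$, very fast beats have no effect. Their work thus leaves open how strong the stimulation must be when $\eta\gg\eps$, and at which beat frequency firing stops.

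We answer both questions (Theorem~\ref{thm:main}). The amplitude threshold is given by the sign of one explicit integral. Above the threshold, almost every solution undergoes tonic spiking when
\begin{equation}\label{eq:band}
K\eps\le\eta\le\frac{L_*-\delta}{\log(1/\eps)},
\end{equation}
where $\delta>0$ is arbitrary, $K$ is a large constant and $L_*$ is explicit. For $\eta\ge(L_*+\delta)/\log(1/\eps)$, the outcome is given by the sign of a function $\Psi(\eta)$ that does not depend on $\eps$. For the main parameter set of \cite{PCS}, $\Psi$ is negative for all admissible amplitudes, so that \eqref{eq:band} locates the upper edge of the band exactly (Corollary~\ref{cor:band}). This edge is at none of the natural frequencies $\eps$, $\sqrt\eps$ or $1$ of the model. It is set by a periodic canard, that is, a solution which follows the repelling branch of the nullcline during part of each beat.

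Several ingredients have a history. Stable canard cycles of scalar periodic equations were discovered by Guckenheimer and Ilyashenko \cite{GI}; see also \cite{Schurov}. Folded-saddle canards \cite{SW} are known to act as firing thresholds \cite{Mitry}. For FHN with additive periodic forcing, phase locking in the singular limit is analyzed in \cite{ADO}, and spike adding at low frequencies in \cite{MCA}, where the loss of spiking at high frequencies is seen numerically. Canards of the forced van der Pol equation are located in several frequency ranges in \cite{Burke}, and its hyperbolic invariant sets are constructed in \cite{Levi,Haiduc}. The passage through a fold of cycles with three time scales is described in \cite{JKK}, whose main results exclude forcing of order one in the fast equation. To our knowledge, neither the logarithmic law nor a global classification that is uniform in the forcing frequency has appeared before.

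The main difficulty is that solutions which never fire may exist inside the band, and that they must be controlled for infinite time. We do not try to construct them. We compare each of them with its own translate by one beat, and use the concavity of the cubic to obtain invariant expanding cones. For applications, the result says that the beat frequency needs no fine tuning: to leading order, the amplitude threshold is the same for all $\eps\ll\eta\ll1/\log(1/\eps)$.

Section~\ref{sec:setup} presents the model and the quantities that enter the classification, which is stated in Section~\ref{sec:main}. Section~\ref{sec:outside} treats the parameters outside the band \eqref{eq:band}, and Section~\ref{sec:inside} those inside. Section~\ref{sec:discussion} lists what remains open. The preliminary results are proved in the appendices.

\section{Setup and preliminary results}\label{sec:setup}

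Let $\eps,\beta,\gamma,A,B>0$. The stimulated neuron is described by
\begin{equation}\label{eq:full}
\dot V=V-\frac{V^3}{3}-W+\dot J(t),\qquad \dot W=\eps(V-\gamma W+\beta),
\end{equation}
where $J(t)=A\sin(\omega_1t+\varphi)+B\sin(\omega_2t+\varphi)$ and $\omega_2=\omega_1+\eta$. The carrier phase $\varphi$ is arbitrary. Set $v=V-J$ and $w=W$. Averaging over the carrier \cite{Cerpa,PCS} gives
\begin{equation}\label{eq:avg}
\dot v=r(\eta t)v-\frac{v^3}{3}-w,\qquad \dot w=\eps(v-\gamma w+\beta),
\end{equation}
with $r(\theta)=r_0-AB\cos\theta$ and $r_0=1-(A^2+B^2)/2$. We regard \eqref{eq:avg} as the case $\omega_1=\infty$ of \eqref{eq:full}. The notion of tonic spiking below is that of \cite{PCS}.

\begin{definition}[Tonic spiking, silent and active neuron]
A solution undergoes \emph{tonic spiking} if $v(t)\ge0$ for arbitrarily large $t$. The system is \emph{silent} if no solution undergoes tonic spiking, and \emph{active} if Lebesgue almost every initial condition leads to tonic spiking.
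\end{definition}

Throughout, $(A,B)$ belongs to the excitable range $\mathcal E_0$ of \cite{PCS}. This means that $A+B<\sqrt2$, so that $0<r\le1$, and that for each frozen value of $r$ system \eqref{eq:avg} has a unique equilibrium, which satisfies $v<-\sqrt r$.

We work with $\theta=\eta t$, $x=-v$, $y=-w$ and $h=\eps/\eta$. Then \eqref{eq:avg} becomes
\begin{equation}\label{eq:xy}
\eta x'=f(\theta,x)-y,\qquad y'=h(x-\gamma y-\beta),\qquad f(\theta,x):=r(\theta)x-\frac{x^3}{3},
\end{equation}
and spikes correspond to $x\le0$. On $x\ge0$, the function $f(\theta,\cdot)$ is concave, with maximum $y_m(\theta)=\frac23r(\theta)^{3/2}$ at $x=\sqrt{r(\theta)}$. The smallest of these maxima is $y_c:=y_m(0)$. The assumption on the equilibria is equivalent to
\begin{equation}\label{eq:H}
\gamma f(\theta,x)-x+\beta>0\qquad\text{whenever }x\le\sqrt{r(\theta)}.
\end{equation}
The signed distance $u=x-\sqrt r$ to the maximum satisfies
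\begin{equation}\label{eq:u}
\eta u'=D-qu^2,\qquad D:=y_m-y-\eta(\sqrt r)',\qquad q:=\frac{x+2\sqrt r}{3}.
\end{equation}

A \emph{beat} is an interval $[2\pi n,2\pi n+2\pi]$ with $n\in\mathbb Z$. The \emph{phase} of $\theta$ is $\theta$ modulo $2\pi$, and $\av{\cdot}$ is the mean of a $2\pi$-periodic function. We often argue along sequences of parameters $(\eps,\eta)$ and omit the index. The letters $c,C$ then denote positive constants that do not depend on the index and may change from line to line.

\subsection{Complete solutions}

A solution is \emph{complete} if it is defined and bounded on $\R$. Let $\NS$ be the set of complete solutions of \eqref{eq:xy} with $x\ge0$ on $\R$. The next two statements, proved in Appendix~\ref{app:complete}, reduce the problem to the study of complete solutions.

\begin{fact}[Uniform bounds]\label{fact:box}
There is $M\ge2$, depending only on $\beta$ and $\gamma$, such that for all $\omega_1\le\infty$ the point $(x,y)$ eventually stays in $[-M,M]^2$ along every solution, and always lies there along complete solutions. No complete solution of \eqref{eq:xy} satisfies $x\le\sqrt r$ on a half-line.
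\end{fact}

\begin{lemma}[Approximation by complete solutions]\label{lem:shadow}
Fix $\eps,\eta,T,\varrho>0$. There are $T'$ and $\omega_0$ with the following property. Let $\omega_1\in[\omega_0,\infty]$, and let a solution lie in $[-M,M]^2$ for $|\theta-2\pi n|\le T'$. Then, for $|\theta-2\pi n|\le T$, this solution and the transition matrices of its variational equation are within $\varrho$ of those of a complete solution of \eqref{eq:xy}. If $x\ge0$ for $|\theta-2\pi n|\le T'$, the complete solution can be taken in $\NS$.
\end{lemma}

The complete solutions of \eqref{eq:xy} form a compact set for locally uniform convergence, invariant under translation by $2\pi$. If they all satisfy $x>0$, they therefore do so uniformly. By Lemma~\ref{lem:shadow}, the system is then silent for all large $\omega_1\le\infty$.

\subsection{The system with frozen recovery variable}

For a constant $y>0$, consider the scalar equation
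\begin{equation}\label{eq:fast}
\eta p'=f(\theta,p)-y.
\end{equation}
Its $2\pi$-periodic solutions obey a classical alternative of Ambrosetti--Prodi type \cite{Mawhin}. The version we need is proved in Appendix~\ref{app:frozen}, together with the other lemmas of this section.

\begin{lemma}[Fold of periodic solutions]\label{lem:fold}
There is $y_f=y_f(\eta)\ge y_c$ such that \eqref{eq:fast} has no positive periodic solution for $y>y_f$, exactly one, $p_f$, for $y=y_f$, and exactly two, $p_-(\cdot,y)<p_f<p_+(\cdot,y)$, for $0<y<y_f$. They take values in $[y,\sqrt3]$, depend continuously on $y$, and merge at $y=y_f$. Moreover,
\[
\av{p_-^2}<r_0=\av{p_f^2}<\av{p_+^2},\qquad p_-(\cdot,y)\le\frac{y}{y_f}\,p_f .
\]
\end{lemma}

The mean drift of $y$ at the fold is measured by
\[
\Psi(\eta):=\av{p_f}-\gamma y_f-\beta .
\]

\subsection{Canard profiles}

For $0\le y\le y_c$, let $x_-(\theta,y)\le x_+(\theta,y)$ be the nonnegative roots of $f(\theta,x)=y$. For $y<0$, only $x_+$ is defined. The branch $x_-$ is repelling and the branch $x_+$ is attracting. We write $x_\pm(\theta)$ for $x_\pm(\theta,y_c)$. These two curves meet exactly at phase $0$. For $\tau\in[0,2\pi]$, define
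\begin{gather*}
\Delta(\tau):=\frac1{2\pi}\Big(\int_0^\tau x_-\,d\theta+\int_\tau^{2\pi}x_+\,d\theta\Big)-\gamma y_c-\beta,\\
S(\tau):=\int_0^\tau(r-x_-^2)\,d\theta,\qquad R(\tau):=\int_\tau^{2\pi}(x_+^2-r)\,d\theta .
\end{gather*}
For a solution that follows $x_-$ up to phase $\tau$ and $x_+$ afterwards, $\Delta$ is the mean drift of $y$, while $S$ and $R$ measure the expansion and the contraction in $x$. The function $S$ is strictly increasing, and $\Delta$ and $R$ are strictly decreasing. Let $\tau_f\in(0,2\pi)$ be the solution of $S=R$. By \eqref{eq:H}, $\Delta(2\pi)<0$. Hence, if $\Delta(0)>0$, we can define $\tau_*\in(0,2\pi)$ and $L_*>0$ by
\[
\Delta(\tau_*)=0,\qquad L_*:=\min\{S(\tau_*),R(\tau_*)\}.
\]

\begin{lemma}[Shape of non-spiking solutions]\label{lem:profile}
Let $\eta\to0$ and $h\to0$. Consider a sequence of elements of $\NS$, or of positive periodic solutions of \eqref{eq:fast}. Along a subsequence, $y$ converges locally uniformly to a constant $y_0\le y_c$, and each beat has a \emph{canard length} $\tau\in[0,2\pi]$: the solution converges locally uniformly to $x_-(\cdot,y_0)$ at phases in $(0,\tau)$, and to $x_+(\cdot,y_0)$ at phases in $(\tau,2\pi)$.

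If $y_0<y_c$, the limit switches at most once on $\R$, from $x_-$ to $x_+$, and the convergence is locally uniform away from the switch.
\end{lemma}

\begin{lemma}[Periodic canards]\label{lem:canard}
Let $\eta\to0$. Then $y_f\to y_c$ and $\Psi(\eta)\to\Delta(\tau_f)$. If $y\to y_0\in(0,y_c)$, then $p_\pm(\cdot,y)\to x_\pm(\cdot,y_0)$. For each $\tau\in(0,2\pi)\setminus\{\tau_f\}$, there are levels $y_\tau\to y_c$ such that $p_+(\cdot,y_\tau)$ (if $\tau<\tau_f$) or $p_-(\cdot,y_\tau)$ (if $\tau>\tau_f$) has canard length $\tau$, and
\[
y_f-y_\tau\ge\exp\Big(-\frac{\min\{S(\tau),R(\tau)\}+o(1)}{\eta}\Big).
\]
\end{lemma}

\begin{lemma}[Drift at the fold]\label{lem:Psi}
The function $\Psi$ is real analytic on $(0,\infty)$ and has a negative limit at infinity. In particular, its zeros are isolated. Moreover,
\[
\Psi(\eta)\le\sqrt{r_0}-\gamma y_c-\beta\le\Delta(0)\qquad\text{for all }\eta>0 .
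\]
\end{lemma}

\section{The activation band}\label{sec:main}

\begin{theorem}[Classification in amplitude and beat frequency]\label{thm:main}
Let $\beta,\gamma>0$, $(A,B)\in\mathcal E_0$ and $\delta>0$. There are $K,\eps_0>0$ such that the following holds for system \eqref{eq:avg} and all $\eps\in(0,\eps_0)$.
\begin{enumerate}[(i)]
\item If $0<\eta\le\eps/K$, the system is silent.
\item If $\Delta(0)<0$ and $\eta\ge K\eps$, the system is silent.
\item If $\Delta(0)>0$ and $K\eps\le\eta\le(L_*-\delta)/\log(1/\eps)$, the system is active.
\item If $\Delta(0)>0$ and $\eta\ge(L_*+\delta)/\log(1/\eps)$, the system is silent when $\Psi(\eta)\le-\delta$ and active when $\Psi(\eta)\ge\delta$.
\end{enumerate}
For each of these pairs $(\eps,\eta)$, the same conclusion holds for the two-frequency system \eqref{eq:full}, for all sufficiently large $\omega_1$ and all $\varphi$.
\end{theorem}

Items (i), (ii) and (iv) are proved in Section~\ref{sec:outside}, and item (iii) in Section~\ref{sec:inside}.

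The logarithm has a simple origin. When $\Delta(0)>0$, the variable $y$ climbs towards the fold $y_f$ by steps of order $h$ per beat. Very close to the fold, the response becomes a canard, and the climb stops if the canard length reaches $\tau_*$. This requires $y$ to come within about $e^{-L_*/\eta}$ of $y_f$. If the steps are smaller than this distance, they can be arrested there. If they are larger, they overshoot, and the neuron fires. The two sizes agree, on the exponential scale, when $\eta\log(1/\eps)=L_*$.

\begin{corollary}[A single band with a sharp upper edge]\label{cor:band}
Assume that $(A,B)\in\mathcal E_0$ and
\begin{equation}\label{eq:single}
\sqrt{r_0}<\beta+\gamma y_c<\av{x_+}.
\end{equation}
For every $\delta>0$ there is $K$ such that, for small $\eps$, the neuron is active for $K\eps\le\eta\le(S(\tau_*)-\delta)/\log(1/\eps)$. It is silent for $\eta\le\eps/K$ and for all $\eta\ge(S(\tau_*)+\delta)/\log(1/\eps)$.
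\end{corollary}

\begin{proof}
By Lemma~\ref{lem:Psi}, $\sup\Psi<0$. Hence $\Delta(\tau_f)<0$ by Lemma~\ref{lem:canard}, so that $\tau_*<\tau_f$ and $L_*=S(\tau_*)$. Apply Theorem~\ref{thm:main}, reducing $\delta$ if needed.
\end{proof}

\begin{remark}
Take $\beta=0.8$ and $\gamma=0.5$, as in \cite{PCS}. The left side of \eqref{eq:H} is decreasing in $x$ and is at least $0.8-2/3$ at $x=\sqrt r$. Hence $\mathcal E_0=\{A+B<\sqrt2\}$. With $\rho=\sqrt{r(0)}$, we have $r_0\le(1+\rho^2)/2$, and so
\[
(\beta+\gamma y_c)^2-r_0\ge0.14+\tfrac8{15}\rho^3-\tfrac12\rho^2\ge0.14-\tfrac{25}{384}>0 .
\]
The first inequality in \eqref{eq:single} thus holds for all admissible amplitudes. For $A=B=0.3$ the second one also holds: $\beta+\gamma y_c<1.05$, while \eqref{eq:chord} below gives $\av{x_+}>1.14$.
\end{remark}

\begin{remark}
In our notation, the amplitude condition that \cite{PCS} shows to be sharp for slow square waves reads $\max x_+>\beta+\gamma y_c$. For the TIS envelope and $\eta\gg\eps$, the sharp condition is $\av{x_+}>\beta+\gamma y_c$: the maximum is replaced by the mean.
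\end{remark}

\section{Dynamics outside the band}\label{sec:outside}

Arguing by contradiction, it suffices to prove each item of Theorem~\ref{thm:main} far enough along a sequence with $\eps\to0$ and $K\to\infty$, and we may pass to subsequences.

\subsection{A quantitative averaging criterion}

For fixed $\eta$, the motion of $y$ can be obtained by averaging along the solutions $p_\pm$, in the manner of \cite{PR}. We need a version that remains valid exponentially close to the fold. It is proved in Section~\ref{sec:proof-criterion}.

\begin{proposition}[Averaging up to the fold]\label{prop:criterion}
Let $\eps+h\to0$, and let $y_1\in[y_c/2,y_f)$ satisfy $(y_f-y_1)/(\eps+h)\to\infty$. Write $p_\pm=p_\pm(\cdot,y_1)$. Far enough along the sequence, and for all large $\omega_1\le\infty$:
\begin{enumerate}[(a)]
\item if $\av{p_+}-\gamma y_1-\beta\le-c$, the system is silent;
\item if $\av{p_-}-\gamma y_f-\beta\ge c$ and $\av{r-p_-^2}\ge c$, the system is active.
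\end{enumerate}
\end{proposition}

\subsection{Proofs}

\subsubsection{Proof of Theorem~\ref{thm:main}, items (ii) and (iv)}

In both items, $\eps+h\to0$. We may assume that $\eta$ is bounded below or tends to $0$.

Suppose that $\eta$ is bounded below. Then $G_f(\theta)=\eta^{-1}\int_0^\theta(r-p_f^2)$ is periodic and uniformly bounded. Let $y_1=y_f-z$ with $z>0$ small and fixed, and let $d=p_\pm-p_f$. We have
\[
\eta\,(e^{-G_f}d)'=e^{-G_f}\big(z-\tfrac13(2p_f+p_\pm)d^2\big).
\]
Integrating over a beat gives $cz\le\av{d^2}\le Cz$, with constants independent of $z$. Hence the drifts in (a) and (b) both equal $\Psi+O(\sqrt z)$. Also $\av{r-p_-^2}=\av{p_f^2-p_-^2}\ge cz$. Proposition~\ref{prop:criterion} gives (iv). It also gives (ii), because $\Psi\le\Delta(0)$.

Suppose now that $\eta\to0$, and use Lemma~\ref{lem:canard}. For (ii), fix $y_1<y_c$ so close to $y_c$ that $\av{x_+(\cdot,y_1)}-\gamma y_1-\beta<0$, and apply (a). For (iv), note that $\eps\le e^{-(L_*+\delta)/\eta}$.
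\begin{itemize}
\item If $\Psi\le-\delta$, then $\tau_*<\tau_f$ and $L_*=S(\tau_*)$. Choose $\tau\in(\tau_*,\tau_f)$ with $S(\tau)<L_*+\delta/2$. Since $\Delta(\tau)<0$, (a) applies with $y_1=y_\tau$.
\item If $\Psi\ge\delta$, then $\tau_*>\tau_f$ and $L_*=R(\tau_*)$. Choose $\tau\in(\tau_f,\tau_*)$ with $R(\tau)<L_*+\delta/2$. Since $\Delta(\tau)>0$ and $S(\tau)>R(\tau)$, (b) applies with $y_1=y_\tau$. \qed
\end{itemize}

\subsubsection{Proof of Theorem~\ref{thm:main}, item (i)}

This item is a uniform version of the result of \cite{PCS} for small $\kappa$. Here $\eta/\eps\to0$, and we use the time $t$. By \eqref{eq:H}, we can fix $\nu>0$ so that $y_1(\theta):=f(\theta,\sqrt r+\nu)$ satisfies $\sqrt r+2\nu-\gamma y_1-\beta\le-\nu$.

Consider a complete solution. While $y\ge y_1$ and $u\ge2\nu$, we have $\dot u\le-c$. Since $y-y_1$ varies at speed $O(\eps)$, there is $C$ such that $y-y_1\ge C\eps$ implies $u\le2\nu$, and hence $\frac d{dt}(y-y_1)\le-\nu\eps/2$. If this ever happened, $y-y_1$ would be unbounded in the past. So $y\le y_1+C\eps$ on $\R$, and $D>0$ in \eqref{eq:u}. If $u\le0$ at some time, then $u\le0$ at all earlier times, which Fact~\ref{fact:box} excludes. Thus $x>\sqrt r$ on every complete solution. \qed

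\subsubsection{Proof of Proposition~\ref{prop:criterion}}\label{sec:proof-criterion}

\emph{Step 1: relaxation.} We claim that for each $\nu>0$ there is $C$ with the following property. If a complete solution satisfies $y(\theta_0)\ge y_1+C(\eps+h)$, then $y\ge y_1$ on $I=[\theta_0,\theta_0+2\pi]$, and the mean of $x$ over $I$ is at most $\av{p_+}+\nu$. If the solution is in $\NS$, this mean is also at least $\av{p_-}-\nu$.

Let $N=\lceil C_1(1+\eta)\rceil$, with $C_1$ to be chosen. Since $|y'|\le Ch$, a suitable $C$ ensures that $y\ge y_1$ on $[\theta_0-2\pi N,\theta_0+2\pi(N+1)]$. On this interval $x\le\bar x$, where $\bar x$ solves \eqref{eq:fast} at level $y_1$ and equals $M$ at the left endpoint. The difference $d=\bar x-p_+>0$ satisfies
\[
\eta(\log d)'=r-p_+^2-(p_++d/3)d\le r-p_+^2-\tfrac12y_cd .
\]
Since $\av{r-p_+^2}<0$, the function $\log d$ drops by at least $\frac{y_c}{2\eta}\int d$ over each interval of length $2\pi$. In particular, the means of $d$ over successive such intervals decrease. Suppose that the mean over $I$ exceeds $\nu$. Using $(\log d)'\le1/\eta$ on $I$, we get
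\[
\log\nu\le\log M-(\pi y_c\nu N-2\pi)/\eta,
\]
which is false for large $C_1$.

For the lower bound, let $\underline x$ solve \eqref{eq:fast} at level $y_1$ and vanish at the right endpoint. Then $x\ge\underline x$ and $d=p_--\underline x\in(0,p_-]$. Moreover, $\eta(\log d)'\ge r-p_-^2+\frac13y_cd$. Since $\av{r-p_-^2}>0$, the same argument applies backwards in time.

\emph{Step 2: proof of (a).} Consider a complete solution. By Step 1 with small $\nu$, we have $y(\theta+2\pi)\le y(\theta)-ch$ whenever $y(\theta)\ge y_1+C(\eps+h)$. Since $y$ is bounded in the past, it follows that $\sup y\le y_1+C'(\eps+h)<y_f$.

Suppose that $x(\theta_0)\le0$, and let $\bar y=\sup_{\theta\le\theta_0}y$. If $\bar y<0$, the line $x=0$ can only be crossed upwards before $\theta_0$. Then $x\le0$ on $(-\infty,\theta_0]$, which contradicts Fact~\ref{fact:box}.

If $\bar y\ge0$, take $y_2\in(\bar y,y_f)$ with $y_2\le\bar y+h$. The inequality $x\ge p_-(\cdot,y_2)$ would persist up to $\theta_0$, so $x<p_-(\cdot,y_2)$ on $(-\infty,\theta_0]$. Lemma~\ref{lem:fold} gives
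\[
\av{p_-(\cdot,y_2)}-\gamma y_2-\beta\le\frac{y_2}{y_f}\Psi-\Big(1-\frac{y_2}{y_f}\Big)\beta\le-c,
\]
because $\Psi\le\av{p_+}-\gamma y_1-\beta$. Choose $\theta\le\theta_0$ with $y(\theta)>\bar y-h^2$. Integrating $y'$ over $[\theta-2\pi,\theta]$, where $y=y_2+O(h)$, yields $y(\theta-2\pi)\ge y(\theta)+ch>\bar y$. This is a contradiction. Hence $x>0$ on all complete solutions, and the system is silent.

\emph{Step 3: proof of (b).} We first check that $y\le y_f+o(1)$ uniformly on $\NS$. If $\eta\to0$, this follows from Lemma~\ref{lem:profile}. If $\eta$ is bounded below, concavity gives
\[
\frac d{dt}\big(e^{-G_f}(x-p_f)\big)\le-e^{-G_f}(y-y_f).
\]
An excess $y-y_f\ge c$ would persist, with a smaller $c$, for a time of order $1/\eps$. This is impossible, because $x$ and $G_f$ are bounded.

Let $y_2=(y_1+y_f)/2$ and consider a solution in $\NS$. By Step 1, $y(\theta)\ge y_2$ implies $y(\theta+2\pi)\ge y(\theta)+ch$. Since $y$ is bounded, $y<y_2$ on $\R$. By concavity, $\bar p=(p_-+p_f)/2$ satisfies $\eta\bar p'\le f(\theta,\bar p)-y_2$. If $x\ge\bar p$ at some time, this inequality therefore persists, and again $y$ gains at least $ch$ on every later beat. Hence $0\le x<\bar p$ on $\R$.

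By Liouville's formula, the Jacobian of the flow over a beat is then at least
\[
\exp\Big(\frac{2\pi}\eta\big(\av{r-\bar p^2}-\eps\gamma\big)\Big)\ge\exp\Big(\frac{2\pi}\eta\big(\tfrac12\av{r-p_-^2}-\eps\gamma\big)\Big)>1 .
\]
Now fix $(\eps,\eta)$ and a large $\omega_1\le\infty$. Let $Z_n$ be the closed set of initial conditions whose solutions stay in $[0,M]\times[-M,M]$ for $\theta\ge2\pi n$. By Lemma~\ref{lem:shadow}, every sufficiently late beat multiplies the area of the image of $Z_n$ by at least a fixed factor larger than $1$. These images stay in a bounded set, so $Z_n$ is null. Every solution without tonic spiking starts in some $Z_n$. \qed

\section{Tonic spiking inside the band}\label{sec:inside}

We now prove item (iii). Along the sequence under consideration,
\begin{equation}\label{eq:regime}
\eta\to0,\qquad h\to0,\qquad\eps\ge e^{-(L_*-\delta)/\eta}.
\end{equation}
The flow may now contract areas along $\NS$. We show that it nevertheless expands one direction.

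\subsection{Expanding cones along non-spiking solutions}

Fix $\sigma>0$ such that $3\sigma<\tau_*<2\pi-3\sigma$ and
\begin{equation}\label{eq:sigma}
\min\{S(\tau_*-2\sigma),R(\tau_*+2\sigma)\}>L_*-\delta/2 .
\end{equation}
To each beat of a solution we assign a type, and one or two \emph{marks} labelled $+$ or $-$, according to the following table. All arguments are phases within the beat.
\begin{center}
\begin{tabular}{lll}
type & condition & marks (labels)\\ \hline
early & $u(\tau_*-\sigma)\ge-\eta$ & $\tau_*$ $(+)$\\
central & $u(\tau_*-\sigma)\le\eta$ and $u(\tau_*+\sigma)\ge-\eta$ & $\tau_*-2\sigma$ $(-)$, \ $\tau_*+2\sigma$ $(+)$\\
late & $u(\tau_*+\sigma)\le\eta$ & $\tau_*$ $(-)$
\end{tabular}
\end{center}
If several types are possible, any of them may be chosen. Every beat has a \emph{strict} type, for which the condition holds with $0$ in place of $\pm\eta$. A \emph{step} is the interval $[\theta_0,\theta_1]$ between two consecutive marks. Its \emph{kind} is the pair of their labels.

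Tangent vectors are written as $(\xi,\zeta)=(h\,\delta x,\delta y)$, with norm $\max\{|\xi|,|\zeta|\}$. The \emph{slope} of a vector is $\xi/\zeta$ at a mark labelled $+$, and $\zeta/\xi$ at a mark labelled $-$. The \emph{cone} at a mark consists of the nonzero vectors with slope in $[-1,1]$. Its \emph{axis} is the direction of slope $0$.

\begin{proposition}[Cone estimates]\label{prop:cones}
Let $\Lambda>1$ and $c_0=\frac\pi2\Delta(\tau_*-\sigma)>0$. Far enough along the sequence, the following holds for every solution in $\NS$, every step $[\theta_0,\theta_1]$, and every solution of the variational equation that starts in the cone at $\theta_0$.
\begin{enumerate}[(a)]
\item Its slope at $\theta_1$ lies in $[-1/4,1/4]$.
\item Its norm is multiplied by at least $3/4$ if the step is of kind $(+,+)$, and by at least $2\Lambda$ otherwise.
\item If $(\theta_0,\theta_1]$ contains a point of phase $\tau_*$, then $\zeta\ne0$ there.
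\end{enumerate}
Moreover, if the step is of kind $(+,+)$, then $y$ increases by at least $2c_0h$ over the beat that contains $\theta_1$.
\end{proposition}

We first deduce the theorem, and then prove the proposition in Section~\ref{sec:proof-cones}.

\subsection{Proof of Theorem~\ref{thm:main}, item (iii)}

We use a density argument of the kind that is classical for hyperbolic sets \cite{BR}.

\emph{Step 1: uniform expansion.} In $[-M,M]^2$, the variable $y$ changes by at most $C_0h$ per beat, where $C_0$ depends only on $\beta$ and $\gamma$. Let $\mu=c_0/(c_0+C_0)$ and $\Lambda=4^{1/\mu}$. Fix $(\eps,\eta)$ for which Proposition~\ref{prop:cones} holds. In the rest of this subsection, constants may depend on $\eps$, $\eta$ and $\omega_1$.

The set $\NS$ is compact and the type conditions are closed. Hence (c) holds in the uniform form $|\zeta|\ge c\,\|(\xi,\zeta)(\theta_0)\|$.

Fix a large $\omega_1\le\infty$. Consider a solution that has been in $[0,M]\times[-M,M]$ for a long enough time and stays there. Assign types whose conditions hold with $\eta/2$ in place of $\eta$. By Lemma~\ref{lem:shadow}, Proposition~\ref{prop:cones} and the uniform form of (c) hold for this solution, with the constants $1/4$, $3/4$, $2\Lambda$, $2c_0$ replaced by $1/2$, $1/2$, $\Lambda$, $c_0$. We can arrange that the weakened (a) and (b) also hold for the derivative of each step map at all points within some distance $\varrho_1>0$ of the solution.

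Among $N$ consecutive beats, suppose that $N_1$ are entered through a step that is not of kind $(+,+)$. Since $y$ is bounded, $(N-N_1)c_0-N_1C_0\le2M/h$. Thus $N_1\ge\mu N-C$. Over these beats, vectors in the cone grow by a factor of at least $2^{-N}\Lambda^{\mu N-C}\ge c\,2^N$. Over any $k$ consecutive steps, they therefore grow by a factor of at least $c\,2^{k/2}$.

\emph{Step 2: a curve of non-spiking solutions.} Suppose that one of the sets $Z_n$ of Section~\ref{sec:proof-criterion} has positive measure. A subset of positive measure has a common strict type in some fixed, sufficiently late beat. Let $Z$ be its image at a mark of that beat. By Fubini's theorem, some segment parallel to the axis of the cone meets $Z$ in a set of positive length. Let $P$ be a density point of this set, and mark its solution using strict types.

By Step 1, for arbitrarily large $k$ there is a subsegment $I_k$ centered at $P$ whose image $\Gamma_k$ after $k$ steps has length $\varrho_1$, and whose earlier images are no longer. The lengths $l_j$ of the images satisfy $l_j\le C2^{-(k-j)/2}$. In particular, $|I_k|\to0$.

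The derivative of each step map acts on slopes as a M\"obius map from $[-1,1]$ into $[-1/2,1/2]$. It thus contracts the hyperbolic distance of $(-1,1)$ by a uniform factor $\vartheta<1$. For two points of $I_k$, the distance $\alpha_j$ between the slopes of the $j$th image at the corresponding points satisfies $\alpha_0=0$ and $\alpha_{j+1}\le\vartheta\alpha_j+Cl_j$. So $\sum_j(\alpha_j+l_j)\le C$, and the maps $I_k\to\Gamma_k$ have uniformly bounded distortion. The proportion of $\Gamma_k$ covered by the image of $Z$ therefore tends to $1$.

Translate time by whole beats and pass to a subsequence. We may assume that the $k$th mark and the type of its beat are fixed, that the carrier phases converge, and that $\Gamma_k$ converges to a curve $\Gamma$. This curve is a $\frac12$-Lipschitz graph over a nontrivial interval of the axis. Each of its points is a limit of images of points of $Z$. Hence each lies on a complete solution with $x\ge0$, for the limiting carrier phase. If $\varrho_1$ was chosen small enough, the initial beat of each of these solutions satisfies the condition of the fixed type with $\eta/2$ in place of $\eta$. We give the later beats of each solution their own strict types, so that Step 1 applies to all of them.

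\emph{Step 3: contradiction.} Transport $\Gamma$ to the phase $\tau_*$ of the $n$th following beat. Take any point of $\Gamma$ and any vector of the cone with axial component $1$. The transported vector satisfies $|\zeta|\ge c\,2^{n/2}$. These pairs of a point and a vector form a connected set, so the sign of $\zeta$ is the same for all of them. Hence $y$ is monotone along the transported curve, and it varies by at least $c\,2^{n/2}$. For large $n$, this contradicts $|y|\le M$. All the sets $Z_n$ are thus null. \qed

\subsection{Proof of Proposition~\ref{prop:cones}}\label{sec:proof-cones}

It suffices to prove the conclusions along a subsequence of an arbitrary sequence of solutions, steps and initial vectors. After translating by whole beats, we may assume that the step and the types of the beats that it meets are fixed, and that Lemma~\ref{lem:profile} applies. The step contains at most one multiple of $2\pi$, which we take to be $0$.

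The canard length is at most $\tau_*-\sigma$ in an early beat, at least $\tau_*+\sigma$ in a late beat, and between these values in a central beat. So, within distance $\sigma/2$ of a mark labelled $\pm$, the solution converges uniformly to $x_\pm(\cdot,y_0)$.

The last assertion of the proposition follows at once. In a step of kind $(+,+)$, the beat containing $\theta_1$ is early. The increment of $y/h$ over this beat has a limit of at least $2\pi\Delta(\tau_*-\sigma)$ if $y_0=y_c$. If $y_0<y_c$, the limit profile is $x_+(\cdot,y_0)$ on the whole beat, and the limit is at least $2\pi\Delta(0)$.

Multiply $(\xi,\zeta)$ by $e^{h\gamma(\theta-\theta_0)}=1+o(1)$. The variational equation becomes
\begin{equation}\label{eq:var}
\eta\xi'=a\xi-h\zeta,\qquad\zeta'=\xi,\qquad a:=r-x^2+\eps\gamma .
\end{equation}
Near a mark labelled $+$ we have $a\le-c$, and near a mark labelled $-$ we have $a\ge c$. Set
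\[
G(\theta)=\frac1\eta\int_{\theta_0}^\theta a,\qquad\ell(s_1,s_2)=\frac h\eta\,\Big|\int_{s_1}^{s_2}e^{-G}\Big| .
\]
Suppose that $y_0=y_c$ and that the step contains $0$. By \eqref{eq:regime} and \eqref{eq:sigma}, for every small fixed $\nu>0$ and all $|\theta|\le2\nu$,
\begin{equation}\label{eq:gain}
\begin{aligned}
\eps\,e^{G(\theta_0)-G(\theta)}&\ge e^{c/\eta}&&\text{if $\theta_0$ is labelled $+$},\\
\eps\,e^{G(\theta_1)-G(\theta)}&\ge e^{c/\eta}&&\text{if $\theta_1$ is labelled $-$}.
\end{aligned}
\end{equation}
This is the only place where the value of $L_*$ enters the proof.

\subsubsection{Comparison with a neighbouring beat}

\begin{lemma}\label{lem:key}
If the step is not of kind $(+,-)$, then
\[
\ell(s_1,s_2)\le C\big(e^{-G(s_1)}+e^{-G(s_2)}\big)\qquad\text{for all }s_1,s_2\in[\theta_0,\theta_1].
\]
\end{lemma}

\begin{proof}
Let $(\hat x,\hat y)=(x,y)(\cdot+2\pi)$ if the beat containing $\theta_1$ is early, and $(\hat x,\hat y)=(x,y)(\cdot-2\pi)$ otherwise. Put $z=\hat y-y$, so that $z$ and $z'$ are $O(h)$. We claim that, for a large constant $m$,
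\begin{equation}\label{eq:margin}
(1-mh)z+mhD\ge ch\qquad\text{on }[\theta_0,\theta_1].
\end{equation}

Since $D\to y_m-y_0$ uniformly, this is clear unless $y_0=y_c$ and the step contains $0$. In that case, either the later beat is early or the earlier beat is late. Accordingly, $z(0)/h$ has a limit that is at least $2\pi\Delta(\tau_*-\sigma)>0$, or at least $-2\pi\Delta(\tau_*+\sigma)>0$. So $z\ge ch$ on a fixed neighbourhood of $0$, where $D\ge-o(1)$. Outside this neighbourhood, $D\ge c$. This proves \eqref{eq:margin}.

Let $\tilde x=(1-mh)\hat x+mh\sqrt r\ge0$. We have $\eta\hat x'=f(\theta,\hat x)-y-z$ and $\eta(\sqrt r)'=f(\theta,\sqrt r)-y-D$. Concavity and \eqref{eq:margin} give $\eta\tilde x'\le f(\theta,\tilde x)-y-ch$. By concavity again, $d=x-\tilde x$ satisfies $\eta d'\ge(r-x^2)d+ch$. Since $d$ is bounded and $\eps=o(h)$, we obtain
\[
(e^{-G}d)'\ge c\,\frac h\eta\,e^{-G}.
\]
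Integrating between $s_1$ and $s_2$ proves the lemma.
\end{proof}

\subsubsection{Steps of kinds \texorpdfstring{$(+,+)$, $(-,-)$ and $(-,+)$}{(+,+), (-,-) and (-,+)}}

Let $\hat\theta$ be a maximum point of $G$ on the step, and set
\[
E(\theta)=e^{G(\theta)-G(\hat\theta)},\qquad g(\theta)=e^{G(\theta)}\ell(\hat\theta,\theta).
\]
Both functions are nonnegative and uniformly bounded, $g$ by Lemma~\ref{lem:key}. They satisfy $\eta E'=aE$ and $|\eta g'-ag|\le h$. If $a\le-c$ on a fixed interval ending at $\theta$, or $a\ge c$ on a fixed interval starting at $\theta$, integration over that interval gives $E(\theta)\le e^{-c/\eta}$ and $g(\theta)\to0$. By Lemma~\ref{lem:profile}, this applies to all but finitely many $\theta$. Hence
\begin{equation}\label{eq:small}
\int_{\theta_0}^{\theta_1}(E+g)\,d\theta\to0 .
\end{equation}
It also applies to $\theta_0$ if its label is $-$, and to $\theta_1$ if its label is $+$.

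Next, $\hat\theta=\theta_0$ for kind $(+,+)$, and $\hat\theta=\theta_1$ for kind $(-,-)$. If $y_0<y_c$, this holds because $a$ has constant sign on the step. Let $y_0=y_c$, and consider kind $(+,+)$. Then $G$ decreases on $[\theta_0,-\nu]$. By \eqref{eq:gain} and $h/\eta\ge\eps$, we have $e^{G(\theta_0)}\ell(-2\nu,-\nu)\to\infty$. Lemma~\ref{lem:key}, applied to $\ell(\theta_0,\theta)$, then shows that $G(\theta_0)-G(\theta)\to\infty$ uniformly for $\theta\ge-\nu$. Kind $(-,-)$ is treated in the same way, using $\ell(\nu,2\nu)$ and $\ell(\theta,\theta_1)$.

\emph{Kind $(+,+)$.} Normalize so that $\zeta(\theta_0)=1$ and $|\xi(\theta_0)|\le1$. Variation of constants gives $|\xi|\le E+g\max|\zeta|$. By \eqref{eq:small}, $\zeta=1+o(1)$ on the step, and then $\xi(\theta_1)\to0$. This proves (a)--(c).

\emph{Kinds $(-,-)$ and $(-,+)$.} Normalize so that $\xi(\theta_0)=1$ and $|\zeta(\theta_0)|\le1$. The function $U=e^{-G}\xi$ satisfies $U'=-(h/\eta)e^{-G}\zeta$, while $\zeta'=e^GU$. On $[\theta_0,\hat\theta]$, Fubini's theorem gives
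\[
|U-1|\le g(\theta_0)+\max_{[\theta_0,\hat\theta]}|U|\int_{\theta_0}^{\hat\theta}g .
\]
So $U=1+o(1)$ there. Since $G$ grows at rate at least $c/\eta$ on $[\theta_0,\theta_0+\sigma/2]$, it follows that $\zeta>0$ on $[\theta_0+\sigma/2,\hat\theta]$. Using $|G'|\le C/\eta$ and \eqref{eq:small}, we also obtain
\begin{equation}\label{eq:top}
\xi(\hat\theta)\ge e^{c/\eta},\qquad c\eta\,\xi(\hat\theta)\le\zeta(\hat\theta)=o\big(\xi(\hat\theta)\big).
\end{equation}
For kind $(-,-)$, where $\hat\theta=\theta_1$, this proves (a)--(c).

For kind $(-,+)$, the component $\zeta$ keeps increasing after $\hat\theta$ until the first zero $s$ of $\xi$, if there is one. On $[s,\theta_1]$ we have $|\xi|\le g\max_{[s,\theta_1]}|\zeta|$, and hence $\zeta=(1+o(1))\zeta(s)$. In either case, $\zeta>0$ on $[\hat\theta,\theta_1]$ and
\[
\zeta(\theta_1)\ge(1-o(1))\max_{[\hat\theta,\theta_1]}\zeta\to\infty .
\]
Finally, \eqref{eq:top} and $E(\theta_1)\le e^{-c/\eta}$ give
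\[
|\xi(\theta_1)|\le E(\theta_1)\xi(\hat\theta)+g(\theta_1)\max_{[\hat\theta,\theta_1]}\zeta=o\big(\zeta(\theta_1)\big).
\]
This proves (a)--(c).

\subsubsection{Steps of kind \texorpdfstring{$(+,-)$}{(+,-)}}

By Lemma~\ref{lem:profile}, $y_0=y_c$, and the solution passes from $x_+$ to $x_-$ at $\theta=0$. This is a passage through a folded saddle \cite{SW}. We need estimates that hold whatever the relative size of $h$ and $\eta$, so we derive them directly.

\begin{lemma}[Width of the passage]\label{lem:passage}
There are $\theta_-<\theta_+$, both tending to $0$, with $\theta_+-\theta_-\le C\sqrt\eta$, such that
\[
a\le-c\sqrt\eta\ \text{ on }[\theta_0,\theta_-],\quad|a|\le C\sqrt\eta\ \text{ on }[\theta_-,\theta_+],\quad a\ge c\sqrt\eta\ \text{ on }[\theta_+,\theta_1].
\]
\end{lemma}

\begin{proof}
In \eqref{eq:u} we have $c\le q\le C$ and $D'=F-hu$, where
\[
F=y_m'-h(\sqrt r-\gamma y-\beta)-\eta(\sqrt r)''.
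\]
The function $F$ converges to $y_m'$ in $C^1$, and $y_m''(0)>0$. So $F$ has a zero $\theta_s\to0$, and $c\le F'\le C$ for $|s|\le\nu$, where $s=\theta-\theta_s$ and $\nu$ is small and fixed. Put $D_0=D(\theta_s)$ and
\[
Y=|D_0|+\eta\to0,\qquad Q=\max_{|s|\le\nu}\frac{|u|}{|s|+\sqrt Y}.
\]
Integrating $D'$ gives $|D|\le C(1+hQ)(|s|+\sqrt Y)^2$.

If $|D|\le b^2$ within distance $\sqrt\eta$ of a point, then $|u|\le C(b+\sqrt\eta)$ at that point. Otherwise $\eta u'\le-cu^2$ would make $u$ blow up within that distance, backwards if $u>0$ and forwards if $u<0$. We use this bound for $|s|\le\nu/2$, and the boundedness of $u$ elsewhere. It follows that $Q\le C\sqrt{1+hQ}$, so $Q\le C$. Consequently,
\begin{equation}\label{eq:D}
D_0+cs^2-o(Y)\le D\le D_0+Cs^2+o(Y)\qquad\text{for }|s|\le\nu .
\end{equation}

We have $u\ge c$ at $s=-\nu$ and $u\le-c$ at $s=\nu$. At the first zero of $u$ in between, $D\le0$. So \eqref{eq:D} gives $D_0\le\eta$. If $D_0\le-\eta$, then $\eta u'\le D\le-Y/4$ for $|s|\le c\sqrt Y$. Over this interval, $u$ drops by at least $cY^{3/2}/\eta$ and by at most $C\sqrt Y$. In all cases, $Y\le C\eta$.

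By \eqref{eq:D}, there is a constant $C_1$ such that $D>q\eta$ for $C_1\sqrt\eta\le|s|\le\nu$. There, the levels $u=\pm\sqrt\eta$ can only be crossed upwards. Hence $u\ge\sqrt\eta$ for $-\nu\le s\le-C_1\sqrt\eta$, and $u\le-\sqrt\eta$ for $C_1\sqrt\eta\le s\le\nu$. In between, $|u|\le C\sqrt\eta$. Take $\theta_\pm=\theta_s\pm C_1\sqrt\eta$. The conclusion follows from $a=-(x+\sqrt r)u+\eps\gamma$, and from Lemma~\ref{lem:profile} for $|s|\ge\nu$.
\end{proof}

Normalize so that $\zeta(\theta_0)=1$, and let $k=-\xi/(h\zeta)$. Then
\[
\eta k'=1+ak+\eps k^2,\qquad\zeta'=-hk\zeta,\qquad|k(\theta_0)|\le1/h .
\]
On $[\theta_0,-\nu]$ we have $a\le-c$, so the bound $|k|\le1/h$ persists, and $\eta k'=1+(a+O(\eta))k$. By \eqref{eq:gain}, the contribution of $k(\theta_0)$ to $k(-\nu)$ tends to $0$. Hence $c\le k(-\nu)\le C$. The lower bound persists as long as $k$ is finite, since $a$ is bounded.

By Lemma~\ref{lem:passage}, a level $k=C/\sqrt\eta$ with large $C$ cannot be crossed upwards on $[-\nu,\theta_-]$, because $\eps k^2=C^2h\to0$ at that level. On $[\theta_-,\theta_+]$, use the variables $\hat k=\sqrt\eta\,k$ and $\hat s=\theta/\sqrt\eta$. They satisfy $d\hat k/d\hat s\le1+C\hat k+h\hat k^2$ on an interval of bounded length, so $\hat k$ remains bounded. Therefore $c\le k\le C/\sqrt\eta$ on $[-\nu,\theta_+]$, and
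\[
|\xi(\theta_+)|=h\,k(\theta_+)\,\zeta(\theta_+)\ge c\,\eps\,e^{-C/\sqrt\eta}.
\]

On $[\theta_+,\theta_1]$, use $\lambda=-h\zeta/\xi$ instead. It starts in $(0,C]$ and satisfies
\[
\eta\lambda'=-(a+\lambda)\lambda-\eps,\qquad\eta\xi'=(a+\lambda)\xi .
\]
Since $a\ge c\sqrt\eta>2\sqrt\eps$, the interval $[-\sqrt\eps,C]$ is forward invariant for $\lambda$. By \eqref{eq:gain},
\[
\eps\exp\Big(\frac1\eta\int_{\theta_+}^{\theta_1}(a+\lambda)\Big)\ge e^{c/\eta}.
\]
Hence $|\xi(\theta_1)|\to\infty$, and the contribution of $\lambda(\theta_+)$ to $\lambda(\theta_1)$ is $o(\eps)$. Moreover, $a+\lambda$ is bounded and nonnegative, and it is at least $c$ near $\theta_1$. Variation of constants gives $-C\eps\le\lambda(\theta_1)\le-c\eps$, that is, $c\eta\le\zeta/\xi\le C\eta$ at $\theta_1$. This proves (a)--(c), and completes the proof of Proposition~\ref{prop:cones} and of Theorem~\ref{thm:main}. \qed

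\section{Discussion and perspectives}\label{sec:discussion}

Under \eqref{eq:single}, the FHN neuron acts as a band-pass detector of the beat frequency. The ratio of the two edges of the band is of order $1/(\eps\log(1/\eps))$. Neither of the usual limits detects the upper edge. With $\eta=\kappa\eps$ and $\eps\to0$, the neuron is active for every large $\kappa$. With $\eta$ fixed and $\eps\to0$, it is silent however small $\eta$ is.

Theorem~\ref{thm:main} does not cover the window $\eps/K<\eta<K\eps$, which contains the lower edge and is the setting of the conjecture of \cite{PCS}. It also leaves out the transition boundaries $\Delta(0)=0$, $\Psi(\eta)=0$ and $\eta\log(1/\eps)=L_*$, as well as amplitudes outside $\mathcal E_0$. The constants $K$ and $\eps_0$ and the required carrier frequency come from compactness arguments and are not explicit. Since the law for the upper edge is logarithmic, a quantitative comparison at moderate $\eps$ would need the prefactor of $e^{-L_*/\eta}$.

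The mechanism requires only a slow recovery variable and a periodically modulated fold. We therefore expect the logarithmic law to hold for conductance-based models too. Our proof relies on concavity throughout the subthreshold region, so such an extension would need a further argument.

\appendix

\section{Proofs of Fact~\ref{fact:box} and Lemma~\ref{lem:shadow}}\label{app:complete}

In the variables $(x,y)$, system \eqref{eq:full} reads
\[
\dot x=(x-J)-\tfrac13(x-J)^3-y,\qquad\dot y=\eps(x-J-\gamma y-\beta),\qquad|J|<2 .
\]
For this system and for the averaged one, $\eps x^2+y^2$ decreases outside a compact set. So solutions are bounded in the future. Let $m_x,m_y$ be the upper limits of $|x|,|y|$, or their suprema in the case of a complete solution. The second equation gives $\gamma m_y\le m_x+\beta+2$. The first gives $m_x^3\le C(1+m_y)$, with an absolute constant $C$. These two inequalities yield $M$. For the averaged system,
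\[
\frac d{dt}\Big(\gamma x-\frac y\eps\Big)=\gamma f(\theta,x)-x+\beta .
\]
By \eqref{eq:H}, the right side is bounded below by a positive constant while $x\le\sqrt r$. This proves Fact~\ref{fact:box}.

The two vector fields differ by a polynomial in $x$ whose coefficients are bounded trigonometric sums, with frequencies that tend to infinity with $\omega_1$. These coefficients tend weakly to $0$, whatever the carrier phases. If Lemma~\ref{lem:shadow} failed, we could take counterexamples with $T'\to\infty$ and $\omega_1\to\infty$ (the value $\infty$ being allowed), translated so that $n=0$. The solutions and their transition matrices are locally uniformly Lipschitz, so a subsequence converges. Passing to the limit in the integral equations gives a complete solution of \eqref{eq:xy} and its transition matrices. The inequality $x\ge0$ also passes to the limit. This is a contradiction. \qed

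\section{Proofs of Lemmas~\ref{lem:fold}--\ref{lem:Psi}}\label{app:frozen}

\begin{proof}[Proof of Lemma~\ref{lem:fold}]
Evaluating \eqref{eq:fast} at the extrema of a positive periodic solution gives $y\le p\le\sqrt3$. If a periodic subsolution and a periodic supersolution are ordered, in either order, they enclose a periodic solution. This follows by iterating the period map forwards or backwards. The constants $0$ and $2$ are strict supersolutions for all $y>0$, and the constant $\sqrt{r(0)}$ is a subsolution for $y=y_c$. So the supremum $y_f$ of the levels that admit a positive periodic solution is at least $y_c$. By compactness, it is attained by some $p_f$.

For $y<y_f$, the function $p_f$ is a strict subsolution. Hence there is a positive periodic solution on each side of it. If $p_1<p_2$ are positive periodic solutions at the same level, integrating $(\log(p_2-p_1))'$ gives
\[
\av{p_1^2+p_1p_2+p_2^2}=3r_0 .
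\]
This excludes a third solution and shows that $\av{p_1^2}<r_0<\av{p_2^2}$. At level $y_f$, every positive periodic solution has multiplier $1$, since otherwise it could be continued to larger $y$. Thus $\av{p_f^2}=r_0$, and $p_f$ is unique. Continuity follows from compactness and these inequalities. Finally, concavity and $f(\theta,0)=0$ show that $(y/y_f)p_f$ is a subsolution at level $y$. The periodic solution enclosed between it and $0$ is $p_-$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
Since $y'=O(h)$, we may assume that $y\to y_0$. If $y_0>y_c$, then $\eta x'\le-c$ on a fixed neighbourhood of $\theta=0$, which is incompatible with $0\le x\le M$.

Take a compact interval on which $y_m>y_0$, and a small $\nu>0$. Outside the $\nu$-neighbourhoods of the graphs of $x_\pm(\cdot,y_0)$, we have $|x'|\ge c/\eta$. A solution below $x_--\nu$ becomes negative within $O(\eta)$. A solution above $x_-+\nu$, or any nonnegative solution if $y_0<0$, enters the $\nu$-neighbourhood of $x_+$ within $O(\eta)$ and stays there. A diagonal argument in $\nu$ and in the interval gives at most one switch in each connected component of $\{y_m>y_0\}$. These components are the open beats if $y_0=y_c$, and the whole line if $y_0<y_c$.
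\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:canard}]
Lemma~\ref{lem:profile} and $y_f\ge y_c$ give $y_f\to y_c$. Since $\av{r-p_f^2}=0$, the canard length of $p_f$ solves $S=R$. So it equals $\tau_f$, and $\Psi\to\Delta(\tau_f)$. If $y\to y_0\in(0,y_c)$, periodicity excludes a switch, and $\av{p_-^2}<r_0<\av{p_+^2}$ identifies the limits of $p_\pm$.

Let $\tau<\tau_f$. By the intermediate value theorem, for small $\eta$ there is $y_\tau\in(y_c/2,y_f)$ such that $p=p_+(\cdot,y_\tau)$ has mean $\Delta(\tau)+\gamma y_c+\beta$. Since $\av{x_+(\cdot,y_0)}$ exceeds this value for all $y_0<y_c$, we have $y_\tau\to y_c$, and $p$ has canard length $\tau$. The difference $d=p-p_f$ solves
\[
\eta d'=\bar a\,d+y_f-y_\tau,\qquad\bar a=r-\tfrac13(p^2+pp_f+p_f^2).
\]
The coefficient $\bar a$ converges boundedly to $r-x_-^2$ on $(0,\tau)$, to $0$ on $(\tau,\tau_f)$, and to $r-x_+^2$ on $(\tau_f,2\pi)$. Its integral over a period tends to $S(\tau)-R(\tau_f)<0$. Its integral over any shorter interval is at most $S(\tau)+o(1)$. Variation of constants and periodicity give
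\[
\max|d|\le(y_f-y_\tau)\,e^{(S(\tau)+o(1))/\eta}.
\]
Since $\max|d|\ge c$, the stated bound follows.

For $\tau>\tau_f$, choose $y_\tau$ in the same way with $p=p_-(\cdot,y_\tau)$. The integral of $\bar a$ over a period now tends to $S(\tau_f)-R(\tau)>0$, and its integral over any shorter interval is at least $-R(\tau)-o(1)$. Integrating backwards gives the bound with $R(\tau)$ in place of $S(\tau)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Psi}]
Let $\Pi(x,y,\eta)$ be the period map of \eqref{eq:fast}, which is analytic. By Lemma~\ref{lem:fold}, the equations $\Pi=x$ and $\partial_x\Pi=1$ characterize $(p_f(0),y_f)$ among positive solutions. Along these, $\partial_y\Pi<0$ and $\partial_x^2\Pi<0$. The implicit function theorem then shows that $\Psi$ is analytic. As $\eta\to\infty$, the oscillation of $p_f$ tends to $0$. Hence $p_f\to\sqrt{r_0}$ and $y_f=\av{f(\cdot,p_f)}\to\frac23r_0^{3/2}$. The limit of $\Psi$ is negative by \eqref{eq:H} at $\theta=\pi/2$.

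The first inequality follows from $\av{p_f}^2\le\av{p_f^2}=r_0$ and $y_f\ge y_c$. For the second, let $\rho=\sqrt{r(0)}$ and $X=x_+(\pi)$. The relation $r=x_+^2/3+2\rho^3/(3x_+)$ shows that $x_+$ is a concave increasing function of $r$. Since $r_0$ is the midpoint of the range of $r$,
\begin{equation}\label{eq:chord}
\av{x_+}\ge\frac{\rho+X}2 .
\end{equation}
Finally,
\[
\frac{(\rho+X)^2}4-r_0=\frac{X^2}{12}+\frac{\rho X}2-\frac{\rho^2}4-\frac{\rho^3}{3X}.
\]
The right side vanishes at $X=\rho$ and increases with $X$. Hence $\av{x_+}\ge\sqrt{r_0}$.
\end{proof}

\end{document}
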